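\documentclass{article}
\usepackage{amsmath}

\def\leti{Lense--Thirring}
\def\bm#1{\boldsymbol{#1}}
\def\rfr#1{(\ref{#1})}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{The exact cancellation of the solar radiation forces in the measurement of the general relativistic Lense--Thirring effect with the LAGEOS and LARES 2 satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gravitomagnetic \leti\ precession of a satellite's orbit is one of the smallest effects of the General Theory of Relativity that can be tested around Earth. The best test to date uses the nodes of LAGEOS and LARES 2 and has a claimed accuracy of $0.2\%$. Its observable cancels the even zonal harmonics of geopotential, but the radiation forces have to be modelled, and they make up two of the five entries of the design error budget. Here we construct a combination of the residuals of the nodes, the inclinations and the angular momenta which keeps the relativistic signal and the cancellation of the even zonals. It is exactly free from the direct solar radiation pressure with any shadow function, from the solar thermal thrust on a non--rotating satellite, from the specular reflection on Earth, and from a uniform albedo with any mirror--symmetric scattering law. It is unique up to a common factor. A second combination removes the effects of the eclipses with constant weights on the nodes, at the price of a factor 1.4 in the random error. We also identify a part of Earth's radiation which no such combination can remove. The results are analytical, and no data have been analysed.
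\end{abstract}

\section{Introduction}
In the weak--field and slow--motion limit of the General Theory of Relativity (GTR), the angular momentum $\bm J$ of a body generates a field which acts on moving masses much as a magnetic field acts on moving charges \cite{ciuwhe95}. One consequence is the precession of an orbiting gyroscope, which the GP--B mission measured to $19\%$ \cite{eve11}. Another is the \leti\ drift \cite{leti18} of the longitude of the ascending node $\Omega$ of a satellite,
\begin{equation}
\dot\Omega_{\rm LT}=\frac{2GJ}{c^2a^3(1-e^2)^{3/2}},
\end{equation}
where $a$ and $e$ are the semimajor axis and the eccentricity. For LAGEOS it amounts to 30.7 milliarcseconds per year (mas yr$^{-1}$).

The errors in the even zonal harmonics $J_l$ of geopotential produce drifts of the same kind, and are dealt with by combining the residuals of several orbital elements \cite{ciuf96}. In \cite{ior03} (see also \cite{ries03}) it was proposed to give up the perigees, which are very sensitive to the non--gravitational forces, and to use two nodes only,
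\begin{equation}
\delta\dot\Omega_1+c_1\delta\dot\Omega_2=X\mu_{\rm LT},\qquad
c_1=-\frac{\partial\dot\Omega_1/\partial J_2}{\partial\dot\Omega_2/\partial J_2}.
\label{nodes}
\end{equation}
Here the gravitomagnetic force is left out of the force models, $X=\dot\Omega_{{\rm LT},1}+c_1\dot\Omega_{{\rm LT},2}$, and $\mu_{\rm LT}=1$ in GTR. For LAGEOS and LAGEOS II one has $c_1=0.546$ and $X=48.2$ mas yr$^{-1}$, and the error due to geopotential was evaluated in \cite{ior03} as $14\%$--$22\%$. Better gravity models and the LARES satellite then led to claimed accuracies of $10\%$ \cite{ciupav04} and of $1\%$--$2\%$ \cite{ciuf19,luc20}.

In 2022 LARES 2 was placed in an orbit whose inclination $i$ is supplementary to that of LAGEOS. In this configuration, proposed in \cite{ciuf86} and related to the counter--orbiting pair of \cite{vpe76}, all the even zonals cancel in the sum of the nodes. In the following the labels 1 and 2 refer to LAGEOS and LARES 2. Their mean elements \cite{ciuf23} are $a_1=12270.02$ km, $a_2=12266.14$ km, $e_1=0.0040$, $e_2=0.0003$, $i_1=109.8469^\circ$ and $i_2=70.1615^\circ$, so that $c_1=0.9993$ and $X\simeq61.3$ mas yr$^{-1}$. With this pair an accuracy of about $0.2\%$ has recently been reported \cite{ciuf26}; for a critical view of such a goal see \cite{ior25}.

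The design error budget of the experiment \cite{ciuf17} has the same total. It consists of five entries of about $0.1\%$ each:
\begin{itemize}
\item the even zonal harmonics, coupled with the orbital injection errors;
\item the other harmonics and the tides;
\item the sunlight reflected by Earth (albedo);
\item the solar thermal thrust coupled with the eclipses, estimated for non--spinning satellites (see also \cite{ciuf18});
\item the errors in the measured elements, mainly the inclinations.
\end{itemize}
A further error, below $0.1\%$, is attributed to the direct solar radiation pressure. The nominal radiative effects are large: over seven years the direct pressure and the albedo move the node of LAGEOS by $-7.3$ and $1.1$ mas yr$^{-1}$ \cite{ilc02}. They do not cancel in \rfr{nodes}, because the area--to--mass ratio of LARES 2 is about 0.69 times that of LAGEOS.

In this paper we show that the main solar forces can be cancelled without knowing their size or any physical parameter of the satellites. The starting point is classical: a force along a fixed axis conserves the angular momentum about that axis, as in the Stark problem \cite{lanlif}. It is also known that thermal thrust affects the node and the inclination together \cite{rub90,far90}. To our knowledge, these facts have not been used before to build a \leti\ observable free from the solar forces.

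\section{The cancellation of the solar radiation forces}
\subsection{An identity among the residuals}
Let $\bm L=\bm r\times\bm v=L\hat{\bm h}$ be the orbital angular momentum per unit mass. Let $\hat{\bm l}$ point to the ascending node, and put $\hat{\bm m}=\hat{\bm h}\times\hat{\bm l}$. By a residual rate we mean the actual rate of an element minus the rate given by the force models on the actual orbit.\footnote{In practice such rates come from short arcs \cite{lucbal06}. We assume that they are resolved on a time scale much shorter than a month.} Since $d\hat{\bm h}=\sin i\,\hat{\bm l}\,d\Omega-\hat{\bm m}\,di$, an unmodelled acceleration $\delta\bm A$ gives
\begin{equation}
\frac{\bm r\times\delta\bm A}{L}=\sin i\,\delta\dot\Omega\,\hat{\bm l}-\delta\dot{i}\,\hat{\bm m}+\frac{\delta\dot L}{L}\,\hat{\bm h}.
\label{gauss}
\end{equation}

Let $\hat{\bm s}$ be the apparent geocentric direction of the Sun, with right ascension $\alpha_\odot$ and declination $\delta_\odot$. Put $\theta=\Omega-\alpha_\odot$ and $q=\tan\delta_\odot$. Then
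\begin{equation}
\begin{split}
\hat{\bm s}\cdot\hat{\bm l}&=\cos\delta_\odot\cos\theta,\\
\hat{\bm s}\cdot\hat{\bm m}&=\sin i\sin\delta_\odot-\cos i\cos\delta_\odot\sin\theta,\\
\hat{\bm s}\cdot\hat{\bm h}&=\cos i\sin\delta_\odot+\sin i\cos\delta_\odot\sin\theta.
\end{split}
\label{sun}
\end{equation}
Projecting \rfr{gauss} on $\hat{\bm s}$ we obtain
\begin{equation}
y\equiv\cos\theta\,\delta\dot\Omega+(\cot i\sin\theta-q)\,\delta\dot{i}+(\sin\theta+q\cot i)\frac{\delta\dot L}{L}
=\frac{(\hat{\bm s}\times\bm r)\cdot\delta\bm A}{L\sin i\cos\delta_\odot}.
\label{y}
\end{equation}
No averaging and no expansion in $e$ have been made. Thus \emph{$y$ vanishes at every instant for any acceleration lying in the plane $\Pi$ through the Sun, Earth's centre and the satellite}, whatever its size and time dependence.

Let us see which forces have this property. On a spherical satellite, a radiance $I(\hat{\bm n})$ travelling in the direction $\hat{\bm n}$ produces the acceleration\footnote{Terms of relative order $v/c$ are neglected. The argument holds separately at each wavelength.} $(\sigma/c)\int I\hat{\bm n}\,d\omega$. Here $\sigma$ is the area--to--mass ratio times the radiation coefficient and $d\omega$ is the element of solid angle. If $\hat{\bm p}$ is the unit normal to $\Pi$ and $\hat{\bm n}^*$ is the mirror image of $\hat{\bm n}$ in $\Pi$, then
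\begin{equation}
\hat{\bm p}\cdot\bm A=\frac{\sigma}{2c}\int\left[I(\hat{\bm n})-I(\hat{\bm n}^*)\right]\hat{\bm p}\cdot\hat{\bm n}\,d\omega .
\label{mirror}
\end{equation}
Only the difference in brightness between the two sides of $\Pi$ matters, and rays contained in $\Pi$ give nothing. Hence the following do not contribute to $y$.
\begin{itemize}
\item The direct pressure of a point--like Sun, for any $\sigma(t)$ and any shadow function, including those of an oblate or cloudy Earth and of the Moon.
\item The penumbra of the finite solar disc and the refraction, for a spherically layered Earth and atmosphere, by the mirror symmetry.
\item The sunlight reflected specularly by a spherical Earth, or sent back towards the Sun. These rays stay in $\Pi$, so the reflectivity may vary arbitrarily with place and time.
\item The diffuse albedo of a uniform Earth, for any scattering law symmetric about the plane of incidence, and its uniform infrared emission, again by the mirror symmetry.
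\item The solar thermal thrust on a non--rotating, spherically symmetric satellite. Its temperature is symmetric about the line to the Sun, so the recoil is along that line. The thermal lag and the cooling in the shadow affect only its magnitude.\footnote{As usual, we neglect the motion of the Sun during the thermal relaxation time, less than $10^{-3}$ rad in an hour.}
\end{itemize}
The last item is the source of the fourth entry of the budget of \cite{ciuf17}.

\subsection{A new combination}
Put $\Delta=\theta_1-\theta_2$ and $\Sigma=\theta_1+\theta_2$. The observable we propose is
\begin{equation}
Y_{\rm A}=4\cos\Delta\,\left(y_1\cos\theta_2+c_1y_2\cos\theta_1\right).
\label{YA}
\end{equation}
By \rfr{y}, it is exactly free from all the forces listed above, even if they differ on the two satellites.

From now on the gravitational perturbations are averaged over one revolution and taken to first order in the mismodelled quantities. The \leti\ force and $J_2$ do not change $i$ and $L$. The same holds for all the even zonals to zero order in $e$. For these perturbations, therefore,
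\begin{equation}
Y_{\rm A}=w\,(\delta\dot\Omega_1+c_1\delta\dot\Omega_2),
\label{same}
\end{equation}
with
\begin{equation}
w=4\cos\Delta\cos\theta_1\cos\theta_2=1+\cos2\Delta+2\cos\Delta\cos\Sigma .
\label{w}
\end{equation}
The long--term mean of $w$ is $\av w=1$, so the whole signal is retained. Over a time span $T$ the relativistic parameter is estimated as
\begin{equation}
\mu_{\rm LT}=\frac{\int_0^T\psi\,Y\,dt}{X\int_0^T\psi\,w\,dt},
\label{est}
\end{equation}
where $\psi(t)$ is a window to be chosen in Sect.~\ref{tides}.

By \rfr{same}, any variation of $J_2$ slow compared with one revolution cancels at each date, the 18.6--year tide included. The same is true of all the even zonals if the orbits are exactly supplementary. For the actual orbits, the static zonals bias \rfr{est} by just the amount by which they bias \rfr{nodes}. Since \rfr{y} and \rfr{same} do not require supplementary orbits, the construction also applies to the LAGEOS--LAGEOS II combination of \cite{ior03}.

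The combination \rfr{YA} is essentially the only one with these properties. By \rfr{gauss}, any linear combination of the six residual rates has the form $\sum_k\bm g_k\cdot(\bm r_k\times\delta\bm A_k)$. Let the vectors $\bm g_k$ be constant over one revolution, and require insensitivity to a force along $\hat{\bm s}$ applied at an arbitrary point of either orbit. Except at the isolated dates when $\hat{\bm s}\cdot\hat{\bm h}_k=0$, the vectors $\bm r_k\times\hat{\bm s}$ span the whole plane normal to $\hat{\bm s}$. Then $\bm g_k$ is parallel to $\hat{\bm s}$, and the combination is $b_1y_1+b_2y_2$. The cancellation of $J_2$ at each date requires $c_1b_1\cos\theta_1=b_2\cos\theta_2$. This gives \rfr{YA}, up to a common function of time.

\subsection{A combination with constant weights on the nodes}
The weight \rfr{w} oscillates, and this amplifies the errors in the measured nodes. The drawback can be avoided if only the forces along the Sun line are to be removed. Let us write both cases in the form
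\begin{equation}
Y=Z_1+c_1Z_2,\quad
Z_k=w\,\delta\dot\Omega_k+v_k\,\delta\dot{i}_k+(P_k+qQ_k\cot i_k)\frac{\delta\dot L_k}{L_k},
\label{general}
\end{equation}
where $v_k=P_k\cot i_k-qQ_k$. For $Y_{\rm A}$ one has
\begin{equation}
P_1=\sin2\Delta+2\cos\Delta\sin\Sigma,\qquad Q_1=2\cos\theta_1+2\cos(\theta_1-2\theta_2),
\label{PQA}
\end{equation}
and $P_2$, $Q_2$ follow by exchanging the labels. The second observable, $Y_{\rm B}$, is defined by $w=1$ and
\begin{equation}
P_k=\tan\theta_k,\quad Q_k=\sec\theta_k\qquad\mbox{for }|\sin\theta_k|\le\sin\theta_0,\quad\theta_0=53^\circ .
\label{PQB}
\end{equation}
In the two remaining intervals of $\theta_k$, the functions $P_k$ and $Q_k$ are interpolated linearly. They are continuous, and $|v_k|\le1.2$.

Where \rfr{PQB} applies, $Z_k=y_k/\cos\theta_k$, so the cancellation is exact. It turns out that this range contains all the eclipse seasons of both satellites. Earth's angular radius seen from their orbits is $31.3^\circ$. Allowing two more degrees for the penumbra, the atmosphere and the eccentricity, an eclipse requires $|\hat{\bm s}\cdot\hat{\bm h}|\le0.55$. With the obliquity $\varepsilon=23.44^\circ$, the last of \rfr{sun} then gives
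\begin{equation}
|\sin\theta|\le\frac{0.55+|\cos i|\sin\varepsilon}{\sin i\cos\varepsilon}=0.794<\sin\theta_0=0.799 .
\end{equation}

Outside the eclipse seasons, neglecting the solar parallax and the Moon's shadow, the direct pressure and the solar thermal thrust are constant over one revolution. Their mean torque is $-\frac32a\,\bm e\times\bm A$, where $\bm e$ is the eccentricity vector. It vanishes for a circular orbit, and otherwise oscillates with the perigee. So $Y_{\rm B}$ is free from these two forces, exactly during the eclipse seasons and to zero order in $e$ outside them. It satisfies \rfr{same} with $w=1$, and its response to the even zonals is identical to that of \rfr{nodes}.

\section{The impact of the tides}
\label{tides}
The coefficients of \rfr{general} contain the periods of some tidal perturbations, such as those of $K_1$ and $S_2$. One might fear that these are turned into secular terms. We now show that such terms cancel between the two satellites.

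Consider circular, exactly supplementary orbits, so that $c_1=1$ and $\Omega_1+\Omega_2$ is constant. Fix the date, and regard $Y$ as a function of $\Omega_1$. The substitution
\begin{equation}
\Omega_1\to\Omega_2+\pi,\qquad\Omega_2\to\Omega_1+\pi
\end{equation}
preserves $\Omega_1+\Omega_2$ modulo $2\pi$, and it is a reflection of the circle described by $\Omega_1$. It turns each orbit into the other one, travelled backwards: $\hat{\bm h}_1\to-\hat{\bm h}_2$, $\hat{\bm l}_1\to-\hat{\bm l}_2$, $\hat{\bm m}_1\to\hat{\bm m}_2$.

The mean torque of a slowly varying potential does not depend on the sense of the motion. Hence \rfr{gauss} gives
\begin{equation}
\delta\dot\Omega_1\to-\delta\dot\Omega_2,\qquad\delta\dot{i}_1\to\delta\dot{i}_2,\qquad\delta\dot L_1\to-\delta\dot L_2 .
\end{equation}
For both observables $w\to w$, $P_1\to P_2$ and $Q_1\to-Q_2$, while $\cot i_1=-\cot i_2$. It follows that $Z_1\to-Z_2$, and likewise $Z_2\to-Z_1$. Thus $Y\to-Y$, and \emph{the average of $Y$ over $\Omega_1$ vanishes at each date}, for a potential of any degree and order.

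Let $\nu=\dot\Omega_1=2.186$ rad yr$^{-1}$, let $n_\odot$ be the mean motion of the Sun, and let a tidal line have frequency $f$ in the inertial frame. Its signature $\tau(t)$ in $Y$ is then a continuous quasi--periodic function containing only the frequencies $k\nu+jn_\odot\pm f$, with integers $k\ne0$ and $j$. Barring an exact commensurability, $\av\tau=0$.

Any finite set of such lines can also be removed exactly over a finite span, by the customary fit of known periodic signals \cite{pavior02}. Let $\tau_1,\dots,\tau_N$ be a basis of their signatures, both phases included. Let $\chi$ be a smooth taper, vanishing at $t=0,T$ and equal to 1 except in two end intervals of length of order $\sqrt{T/\nu}$. Put
\begin{equation}
\psi=\chi\Bigl(1-\sum_j\beta_j\tau_j\Bigr),\qquad
\sum_j\beta_j\int_0^T\chi\tau_j\tau_m\,dt=\int_0^T\chi\tau_m\,dt .
\label{window}
\end{equation}
Then $\int\psi\tau_m\,dt=0$ for every $m$, so these lines drop out of \rfr{est}.

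After division by $T$, the right--hand side of the system \rfr{window} tends to $\av{\tau_m}=0$ as $T$ grows. Its matrix tends to $\av{\tau_j\tau_m}$, which is positive definite because a quasi--periodic function with zero mean square vanishes identically. Therefore $\beta_j\to0$ and $T^{-1}\int\psi w\,dt\to1$. For all long enough spans the estimate \rfr{est} is well defined, and asymptotically the removal costs nothing.

By continuity, at fixed $T$ the system remains solvable for nearly supplementary orbits, with the $\tau_j$ computed on the actual ones. Other known signatures of zero mean, such as the terms which oscillate with the perigees, can be added to the list. None of this affects the previous cancellations, since they hold at each date.

\section{The impact of the remaining errors}
\subsection{The radiation of Earth}
By \rfr{mirror}, the reflected and emitted radiation enters $Y_{\rm A}$ only through its asymmetry about $\Pi$. This is due, for instance, to the dependence of the albedo and of the temperature on latitude. A part of it cannot be removed by any linear combination of the residuals considered here.

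Indeed, take a steady radiation field symmetric about Earth's axis and about every meridian plane. The meridian plane containing $\hat{\bm h}$ is a symmetry plane of both the field and a circular orbit. The mean torque is then normal to it, that is along $\hat{\bm l}$, and it produces only constant nodal drifts $d_1$ and $d_2$. Now let $W_1$ and $W_2$ be the time--integrated weights of the nodes in an arbitrary linear estimate of $\mu_{\rm LT}$. The cancellation of the static $J_2$ requires $W_2=c_1W_1$, and the normalization requires $W_1=1/X$. The bias is therefore
\begin{equation}
\delta\mu_{\rm LT}=\frac{d_1+c_1d_2}{X}\simeq\Bigl(1-\frac{\sigma_2}{\sigma_1}\Bigr)\frac{d_1}{X}
\label{floor}
\end{equation}
for all such estimates, including \rfr{nodes}, $Y_{\rm A}$ and $Y_{\rm B}$.

To evaluate it, consider an error $\delta M\,p_2$ in the flux leaving a Lambertian Earth of radius $R$, where $p_2$ is the second Legendre polynomial of the sine of latitude; see \cite{rubwei86} for expansions of this kind. Put $\rho=R/a=0.520$. A ray leaving the surface at zenith angle $\gamma$ reaches the satellite at an angle $\vartheta$ from the vertical, with $\sin\vartheta=\rho\sin\gamma$. It comes from a point at geocentric angle $\gamma-\vartheta$. Around the subsatellite point, the first azimuthal harmonic of $p_2$ has amplitude $\sin(\gamma-\vartheta)\cos(\gamma-\vartheta)|\nabla p_2|$, with $\nabla$ the gradient on the unit sphere. The horizontal acceleration is thus $-(\sigma\,\delta M/c)F\,\nabla p_2$, with
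\begin{equation}
\begin{split}
F&=\int_0^{\arcsin\rho}\sin(\gamma-\vartheta)\cos(\gamma-\vartheta)\sin^2\vartheta\,d\vartheta\\
&=\frac{\rho^4}{12}+\frac{2\rho^3}{15}\Bigl(1-\frac67\rho^2-\frac5{21}\rho^4-\dots\Bigr)=0.020 .
\end{split}
\end{equation}
This is the horizontal acceleration due to $\delta J_2=F\sigma\,\delta M/(c\,n^2a\rho^2)$, where $n$ is the satellite's mean motion. With $\sigma_1=7.85\times10^{-4}$ m$^2$ kg$^{-1}$ and $\partial\dot\Omega_1/\partial J_2=4.16\times10^{11}$ mas yr$^{-1}$, one finds $d_1=0.031$ mas yr$^{-1}$ per W m$^{-2}$. For $\sigma_2/\sigma_1=0.69$, the unavoidable bias \rfr{floor} amounts to $0.016\%$ per W m$^{-2}$ of error in this harmonic.

\subsection{The drag and the spin}
Unlike \rfr{nodes}, the combinations \rfr{general} feel the along--track forces through $\delta\dot L$. The coefficient of $\delta\dot L$ has zero average over the node, so a constant drag can be included in \rfr{window}. A variable drag correlated with that coefficient would give a bias.

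If this is a concern, the terms in $\delta\dot L$ can be dropped from $Y_{\rm B}$, which then becomes insensitive to all the forces in the orbital plane. During the eclipse seasons a force along the Sun line leaves $-(P+qQ\cot i)\,\delta\dot L/L$. Take a circular orbit, an axially symmetric shadow and a non--rotating sphere whose temperature repeats at each revolution. By the symmetry about $\hat{\bm s}$, the mean $\delta\dot L$ depends on the node only through $\hat{\bm s}\cdot\hat{\bm h}$. This is unchanged by $\theta\to\pi-\theta$, while $P$ and $Q$ change sign. The remainder thus averages to zero over the node, and the cancellation survives in the long--term mean.

The thermal thrust on a spinning satellite is not directed along the Sun line, and it is not cancelled. For a fast rotator it lies along the spin axis, and \rfr{y} could be written for that axis instead of $\hat{\bm s}$. By the uniqueness argument given above, the two cancellations cannot hold together at each date.

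\subsection{The errors in the measured elements}
Let $\epsilon_\Omega$ and $\epsilon_i$ be the errors in the measured node and inclination. The error in $L$, which is obtained from the mean motion, is neglected. An error in $i$ also changes the modelled nodal rate, by $\kappa\epsilon_i$ with $\kappa=\nu|\tan i|=6.06$ yr$^{-1}$ for both satellites. Each satellite therefore adds $w(\dot\epsilon_\Omega-\kappa\epsilon_i)+v\dot\epsilon_i$ to $Y$. After an integration by parts this becomes
\begin{equation}
-\dot w\,\epsilon_\Omega-(\dot v+\kappa w)\,\epsilon_i .
\label{noise}
\end{equation}
Since $\av{\dot v+\kappa w}=\kappa$, a constant bias in the inclinations affects \rfr{nodes}, $Y_{\rm A}$ and $Y_{\rm B}$ in the same way.

Suppose now that $\epsilon_i$ and $\epsilon_\Omega\sin i$ are independent white errors of standard deviation $s$, sampled at intervals $t_0$. For long spans the variance of $\mu_{\rm LT}$ is $2s^2t_0V/(X^2T)$. Here $V$ is the mean over the two satellites of $\av{\dot w^2}\csc^2i+\av{(\dot v+\kappa w)^2}$. For \rfr{nodes} it is $V_0=\kappa^2=36.7$ yr$^{-2}$.

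To evaluate $V$ we take supplementary orbits, use $q=\tan\varepsilon\sin\alpha_\odot$, and approximate $\dot\alpha_\odot$ by $n_\odot$. The terms in $Q$ are uncorrelated with those in $w$ and $P$, because only $Q$ changes sign when the nodes advance by $\pi$. From \rfr{w} and \rfr{PQA},
\begin{equation}
\begin{gathered}
\av{w^2}=\tfrac52,\qquad\av{\dot w^2}=\av{\dot P_k^2}=12\nu^2+4n_\odot^2,\\
\av{w\dot P_k}=2\dot\Omega_k-2n_\odot,\qquad\av{Q_k^2}=4,
\end{gathered}
\end{equation}
and the mean of $\av{\dot Q_k^2}$ over the two satellites is $20\nu^2+4n_\odot^2$. Using $\kappa\cot i_k=-\dot\Omega_k$, we obtain
\begin{equation}
\begin{split}
V_{\rm A}={}&(12\nu^2+4n_\odot^2)(\csc^2i+\cot^2i)+\tfrac52\kappa^2-4\nu^2\\
&+(10\nu^2+4n_\odot^2)\tan^2\varepsilon\simeq383\ {\rm yr}^{-2}.
\end{split}
\end{equation}
For $Y_{\rm B}$, let a prime denote $d/d\theta$. Elementary integrals of \rfr{PQB} and of its linear interpolation give $\av{P'^2}=3.08$, $\av{Q'^2}=3.22$ and $\av{Q^2}=1.22$. Then
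\begin{equation}
\begin{split}
V_{\rm B}={}&\kappa^2+(\nu^2+n_\odot^2)\left[\av{P'^2}\cot^2i+\tfrac12\av{Q'^2}\tan^2\varepsilon\right]\\
&+\tfrac12n_\odot^2\av{Q^2}\tan^2\varepsilon\simeq72\ {\rm yr}^{-2}.
\end{split}
\end{equation}

So the random error exceeds that of \rfr{nodes} by a factor 3.2 for $Y_{\rm A}$ and by a factor 1.4 for $Y_{\rm B}$. It falls as $T^{-1/2}$, whereas the secular biases which have been removed do not fall at all. Since $V_{\rm B}<2V_0$, the other errors being equal, $Y_{\rm B}$ improves on \rfr{nodes} as soon as the random error of \rfr{nodes} is below the bias removed. Moreover $Y_{\rm B}$, unlike $Y_{\rm A}$, does not amplify the short--term errors in Earth's rotation angle.

Within this error model a gain is available even when the random error is large. By \rfr{noise}, the random error of \rfr{nodes} is uncorrelated with that of the difference between either new estimate and the old one. Let $s_0^2$ and $s_1^2$ be their variances, and let $b>0$ be the root--mean--square bias removed. If the new estimate is averaged with the old one with weights in the ratio $b^2:s_1^2$, the mean square error is
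\begin{equation}
s_0^2+\frac{b^2s_1^2}{b^2+s_1^2}<s_0^2+b^2 .
\end{equation}

\section{Conclusions}
The combination \rfr{YA} retains the \leti\ signal and the cancellation of the even zonal harmonics on which the present LAGEOS--LARES 2 test rests. In addition, it is exactly free from every force in the plane containing the Sun, Earth's centre and the satellite. The entry of $0.1\%$ assigned in \cite{ciuf17} to the thermal thrust during the eclipses thus vanishes, under the same assumption of non--spinning satellites. The errors due to the direct pressure and the shadow, to the specular reflection and to a uniform albedo vanish as well. The combination $Y_{\rm B}$ removes the direct pressure and the solar thermal thrust at a much smaller statistical cost, and it seems the better choice for the data now available. Neither requires a new satellite.

We do not claim a new total accuracy. The geographical contrast of the diffuse albedo, the bias \rfr{floor}, the thermal thrust due to any residual spin and the bias in the inclinations remain in the error budget. The cost of the tidal fit over a short span, and the effect of measurement errors correlated with the position of the Sun, can be settled only by a reanalysis of the laser ranging data.

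\end{document}
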